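\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\hh}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{Stabilization of Vector Linear Systems over Random-Rate and MIMO Fading Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stabilization of an unstable linear plant over a randomly varying communication link is studied. The threshold is known for scalar plants, but for general vector plants the known necessary conditions and sufficient conditions differ. This gap is closed by means of the effective capacity $\C_E(\theta)$ of the link. If the unstable eigenvalues are ordered as $|\lambda_1|\ge|\lambda_2|\ge\cdots$, it is shown that the $p$th moment of the state can be kept bounded if and only if $\ln|\lambda_1\cdots\lambda_k|<\C_E(p/k)$ for every $k$. The result holds for every state dimension, every $p>0$, noisy partial observations, and unbounded disturbances. It covers digital links with independent or Markov rates, and multiple-input multiple-output (MIMO) fading links under a short-term power constraint. The condition is necessary even with perfect feedback from the receiver, and it is sufficient without output feedback or acknowledgments. When the transmitter does not know the current fading, different values of $k$ may call for different input covariances, and an adaptive rule is shown to satisfy all of them at once. Finally, the high-SNR stabilizability region in Rayleigh fading is identified and a numerical example is given.
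\end{abstract}

\section{Introduction}

When a control loop is closed over a wireless link, the link must remove uncertainty as fast as the plant creates it. For a link of constant rate, the data-rate theorem makes this precise: the rate must exceed the sum of the logarithms of the unstable eigenvalue magnitudes \cite{TM}, \cite{NE}, \cite{KPRS}. If the rate is random, its mean no longer decides whether the moments of the state stay bounded. A long fade is exponentially unlikely, but the state grows exponentially while it lasts \cite{SM}.

For scalar plants this effect is well understood \cite{MDE}, \cite{MFDN}, \cite{MF}. Vector plants have proved harder. In \cite{MFDN}, Minero, Franceschetti, Dey, and Nair considered independent and identically distributed (i.i.d.) rates. They gave a necessary condition and a sufficient condition for mean-square stabilizability, which agree only in special cases. A similar gap remains for Markov packet losses \cite{YX} and for general Markov rates \cite{MCF}. In \cite{XMXX}, Xu, Mo, Xie, and Xiao studied a disturbance-free plant and a single-antenna fading channel with output feedback. They obtained matching conditions in dimension two, and in special cases in higher dimensions. To our knowledge, no exact condition has been available for general plants in any of these models.

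Rare long fades also govern the tail of a queue. The effective capacity $\C_E(\theta)$ of Wu and Negi \cite{WN} is a normalized logarithmic moment generating function of the service process. It gives the largest constant arrival rate at which the backlog has tail exponent $\theta$. Gursoy \cite{Gursoy} developed this measure for MIMO links, with the log-determinant as the service and with the input covariance optimized for the given $\theta$.

In this paper, we use that formulation to settle the stabilization problem. The logarithm of the volume of uncertainty in the $k$ fastest modes behaves as a backlog with arrival rate $\ln|\lambda_1\cdots\lambda_k|$. A backlog $Q$ forces an error of order $e^{Q/k}$, so a bounded $p$th moment requires the exponent $\theta=p/k$. This reasoning underlies the known necessary conditions. The open question is whether one scheme can serve the backlogs for all $k$ together. Our contributions are as follows.
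\begin{enumerate}
\item We prove that the conditions $\ln|\lambda_1\cdots\lambda_k|<\C_E(p/k)$ are sufficient as well as necessary. For $p=2$ this closes the gaps in \cite{MFDN}, \cite{YX}, and \cite{MCF}. We also obtain the disturbance-free result in every dimension.
\item We establish the same threshold for MIMO links with any numbers of antennas and any fading distribution, with the covariance optimized separately for each $k$.
\item We show that neither acknowledgments nor output feedback are needed, even when the disturbances are unbounded. On a digital link, the sensor need not know the rates.
\end{enumerate}

Section \ref{sec:model} describes the model, and Section \ref{sec:ec} collects the properties of the effective capacity that we need. Necessity is proved in Section \ref{sec:nec} and sufficiency in Section \ref{sec:suf}. Section \ref{sec:snr} treats the high-SNR regime, Section \ref{sec:num} gives a numerical example, and Section \ref{sec:con} concludes.

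\section{System and Channel Model}\label{sec:model}

The plant is
\begin{equation}
x_{t+1}=Ax_t+Bu_t+v_t,\qquad y_t=Cx_t+w_t,\qquad x_t\in\mathbb{R}^d,
\end{equation}
where $(A,B)$ is controllable and $(A,C)$ is observable. We fix $p>0$. The vectors $x_0,v_0,w_0,v_1,w_1,\ldots$ are independent, and their $q$th moments are uniformly bounded for some $q>p$. The eigenvalues of $A$, repeated according to algebraic multiplicity, satisfy $|\lambda_1|\ge\cdots\ge|\lambda_d|$ and $|\lambda_1|>1$. We define
\begin{equation}
a(k)=\sum_{i=1}^k\max\{0,\ln|\lambda_i|\},\qquad k=0,1,\ldots,d,
\end{equation}
and extend $a$ to $[0,d]$ by linear interpolation. The function $a$ is concave and nondecreasing.

At time $t$, a sensor observes $y_t$ and transmits in block $t$ of the link. The controller then chooses $u_t$. The link has a mode $Z_t$ in a finite set and a state $\hh_t$. Given $Z_t=z$ and all earlier modes and states, the pair $(\hh_t,Z_{t+1})$ has a law that depends only on $z$. The Markov chain $\{Z_t\}$ is irreducible. A single mode gives i.i.d.\ states, and finite-state Markov links are also included. We write $\xi$ for the entire sequence of modes and states, which the controller observes causally. Three kinds of link are considered.

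\emph{(D) Digital link.} The state is an integer $b_t\ge0$. The sensor emits a binary sequence and the controller receives its first $b_t$ bits. A packet erasure channel is a special case.

\emph{(M1), (M2) MIMO links.} The state is an $n_R\times n_T$ complex matrix with an arbitrary distribution. A block consists of $T\ge1$ channel uses of the form
\begin{equation}
\mathbf{r}=\hh_t\mathbf{s}+\mathbf{n},
\end{equation}
with independent noise vectors $\mathbf{n}\sim\mathcal{CN}(\mathbf{0},\I)$. Every channel use obeys the short-term power constraint
\begin{equation}\label{eq:power}
\E\{\|\mathbf{s}\|^2\mid\xi\}\le P\quad\text{almost surely},
\end{equation}
so power cannot be moved between fading realizations. In (M1), the sensor knows $\hh_t$ before block $t$. In (M2), it knows only $Z_t$, which for i.i.d.\ fading means that it knows only the statistics. The two ends may share a random seed, which we use only to draw Gaussian codebooks.

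The plant variables, $\xi$, the link noise, and the seed are mutually independent. We say that the system has \emph{feedback} if the sensor also knows all past link states and outputs and, in case (D), the current $b_t$. The plant is \emph{$p$-stabilizable} if some causal sensor and controller achieve $\sup_t\E\{\|x_t\|^p\}<\infty$.

\section{Effective Capacity of the Link}\label{sec:ec}

Let $\mathcal{K}=\{\K\succeq\mathbf{0}:\operatorname{tr}\K\le P\}$. The service in one block, in nats, is
\begin{equation}
R(\K,\hh_t)=\begin{cases}
b_t\ln2&\text{(D)},\\
\max_{\K'\in\mathcal{K}}T\ln\det(\I+\hh_t\K'\hh_t^\dagger)&\text{(M1)},\\
T\ln\det(\I+\hh_t\K\hh_t^\dagger)&\text{(M2)}.
\end{cases}
\end{equation}
The argument $\K$ matters only in (M2). A \emph{policy} chooses $\K_t\in\mathcal{K}$ as a function of $Z_0,\hh_0,\ldots,\hh_{t-1},Z_t$. A \emph{rule} is a policy of the form $\K_t=\K(Z_t)$. With $R_t=R(\K_t,\hh_t)$, the effective capacity is
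\begin{equation}\label{eq:ec}
\C_E(\theta)=-\lim_{t\to\infty}\frac{1}{\theta t}\ln\inf_{\text{policies}}\E_z\big\{e^{-\theta(R_0+\cdots+R_{t-1})}\big\},\qquad\theta>0,
\end{equation}
where $\E_z$ denotes expectation given $Z_0=z$.

\begin{lem}\label{lem:ec}
For each $\theta>0$ there are $\gamma\in(0,1]$ and a positive function $\phi$ on the modes such that
\begin{equation}\label{eq:eig}
\min_{\K\in\mathcal{K}}\E_z\big\{e^{-\theta R(\K,\hh_0)}\phi(Z_1)\big\}=\gamma\,\phi(z)\quad\text{for all }z.
\end{equation}
The limit in (\ref{eq:ec}) exists and equals $-\theta^{-1}\ln\gamma$. There is a constant $\Omega$ such that, for each $\theta\le p$, some rule satisfies
\begin{equation}\label{eq:rule}
\E_z\big\{e^{-\theta(R_0+\cdots+R_{t-1})}\big\}\le\Omega\,e^{-\theta t\,\C_E(\theta)}\quad\text{for all }z,t.
\end{equation}
Finally, $\kappa\mapsto\C_E(p/\kappa)$ is nonnegative and concave on $(0,\infty)$.
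\end{lem}

\emph{Proof}: Denote the left-hand side of (\ref{eq:eig}) by $(\mathcal{T}\phi)(z)$. The minimum is attained because $\mathcal{K}$ is compact and the expectation is continuous in $\K$. The map $\mathcal{T}$ is continuous in $\phi$. Fix $\theta_0\ge\theta$ and set
$c_{zz'}=\E_z\{e^{-\theta_0\max_\K R(\K,\hh_0)}1\{Z_1=z'\}\}$.
This number is positive whenever the transition from $z$ to $z'$ is possible, and $(\mathcal{T}\phi)(z)\ge c_{zz'}\phi(z')$ for $\phi\ge0$. Hence $\phi\mapsto\mathcal{T}\phi/\|\mathcal{T}\phi\|_1$ is a continuous map of the probability simplex into itself. Brouwer's theorem gives $\mathcal{T}\phi=\gamma\phi$ with $\gamma>0$.

The largest coordinate of $\phi$ shows that $\gamma\le1$, and so $\phi(z)\ge c_{zz'}\phi(z')$. By irreducibility, $\phi$ is positive and $\max\phi/\min\phi$ has a bound that is uniform over $\theta\le\theta_0$. Iterating (\ref{eq:eig}) gives
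$\E_z\{e^{-\theta(R_0+\cdots+R_{t-1})}\phi(Z_t)\}\ge\gamma^t\phi(z)$
for every policy, with equality for the minimizing rule. This proves the formula for the limit and, with $\theta_0=p$, the bound (\ref{eq:rule}).

For concavity, let two policies have accumulated services $S'$ and $S''$ over $t$ blocks, and let $\kappa=\alpha\kappa'+(1-\alpha)\kappa''$ with $0<\alpha<1$. Averaging their covariances with weights $\alpha$ and $1-\alpha$ gives a policy with service $S\ge\alpha S'+(1-\alpha)S''$, since $R$ is concave in $\K$. H\"older's inequality then yields
\begin{equation}
\E_z\{e^{-pS/\kappa}\}\le\E_z\{e^{-pS'/\kappa'}\}^{\alpha\kappa'/\kappa}\;\E_z\{e^{-pS''/\kappa''}\}^{(1-\alpha)\kappa''/\kappa}.
\end{equation}
Apply $-\frac{\kappa}{pt}\ln(\cdot)$, optimize the two policies, and let $t\to\infty$. \hfill$\blacksquare$

\begin{rem}
For i.i.d.\ states, $\C_E(\theta)=\max_{\K}-\theta^{-1}\ln\E\{e^{-\theta R(\K,\hh)}\}$. Up to units, cases (M1) and (M2) are then the effective capacities in \cite[Section III]{Gursoy} for perfect and for statistical channel knowledge at the transmitter. For a Markov digital link with $b_t=b(Z_t)$, $\gamma$ is the spectral radius of the matrix with entries $2^{-\theta b(z)}\Pr(Z_1=z'\mid Z_0=z)$.
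\end{rem}

\section{A Necessary Condition for Stabilization}\label{sec:nec}

The proof below is the entropy-power argument of \cite{NE} and \cite{MFDN}, adapted to general $p$ and to covariance policies.

\begin{theo}\label{th:nec}
Assume that the $v_t$ have densities whose differential entropies are bounded below. If the plant is $p$-stabilizable, with or without feedback, then
\begin{equation}\label{eq:main}
a(k)<\C_E(p/k),\qquad k=1,\ldots,d.
\end{equation}
\end{theo}

\emph{Proof}: Call $k$ a \emph{corner} if $|\lambda_k|>1$ and either $k=d$ or $|\lambda_k|>|\lambda_{k+1}|$. The function $a$ is linear up to the first corner, affine between corners, and constant after the last one. Since $\C_E(p/\kappa)$ is nonnegative and concave on $(0,\infty)$, it is nondecreasing in $\kappa$, and $\C_E(p/\kappa)/\kappa$ is nonincreasing. It is therefore enough to prove (\ref{eq:main}) at corners.

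Let $k$ be a corner. Let $\Pi$ be a $k\times d$ matrix with orthonormal rows whose kernel is the real invariant subspace of $A$ belonging to $\lambda_{k+1},\ldots,\lambda_d$. Then $\Pi A=A_k\Pi$ for a matrix $A_k$ with $|\det A_k|=e^{a(k)}$.

We write $h(\cdot)$ for differential entropy. The maximum-entropy inequality states that $e^{s\,h(X)/j}\le c_{j,s}\E\{\|X\|^s\}$ for $X\in\mathbb{R}^j$ and $s>0$. It bounds from above the entropy of the component of $v_t$ in the kernel of $\Pi$. By subadditivity of entropy, there is thus $c_0>0$ with $e^{2h(\Pi v_t)/k}\ge c_0$ for all $t$.

Fix a realization of $\xi$, and let $O_t$ consist of the seed and the link outputs before block $t$. Let $\K_t$ be the average of $\E\{\mathbf{s}\mathbf{s}^\dagger\mid\xi\}$ over block $t$. It lies in $\mathcal{K}$ by (\ref{eq:power}), and in case (M2) causality makes $\{\K_t\}$ a policy. Given $O_t$, the output of block $t$ carries at most $R_t$ nats about $x_t$. In case (D) this holds because the output takes at most $2^{b_t}$ values. In the MIMO cases it follows from the Gaussian maximum-entropy bound and the concavity of $\ln\det$. Hence
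\begin{equation}
h(\Pi x_t\mid O_{t+1})\ge h(\Pi x_t\mid O_t)-R_t.
\end{equation}
The control $u_t$ is a function of $O_{t+1}$, and $v_t$ is independent of $(x_t,O_{t+1})$. The conditional entropy power inequality therefore gives
\begin{equation}
e^{2h(\Pi x_{t+1}\mid O_{t+1})/k}\ge e^{2(a(k)-R_t)/k}\,e^{2h(\Pi x_t\mid O_t)/k}+c_0.
\end{equation}
Define $W_1=c_0$ and $W_{t+1}=e^{2(a(k)-R_t)/k}W_t+c_0$, and put $U_t=W_t^{p/2}$. By induction, $W_t\le e^{2h(\Pi x_t\mid O_t)/k}$. The maximum-entropy inequality gives $U_t\le c_{k,p}\E\{\|x_t\|^p\mid\xi\}$. Stability thus implies that $\bar U=\sup_t\E\{U_t\}$ is finite.

Now suppose that $a(k)\ge\C_E(\theta)$, where $\theta=p/k$, and let $X_t=e^{\theta(a(k)-R_t)}$. Then
\begin{equation}
U_{t+1}=X_tU_t+f(X_tU_t),\qquad f(u)=(u^{2/p}+c_0)^{p/2}-u,
\end{equation}
and $f$ is positive and continuous on $[0,\infty)$. The variable $U_t$ is a function of $Z_0,\hh_0,\ldots,\hh_{t-1},Z_t$. By (\ref{eq:eig}), the conditional mean of $X_t\phi(Z_{t+1})$ given these variables is at least $\phi(Z_t)$. By Markov's inequality, $X_tU_t\le U_{t+1}\le2\bar U$ with probability at least $1/2$. Consequently,
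\begin{equation}\label{eq:drift}
\E\{\phi(Z_{t+1})U_{t+1}\}\ge\E\{\phi(Z_t)U_t\}+\tfrac12\min_z\phi(z)\min_{0\le u\le2\bar U}f(u).
\end{equation}
The last term is a positive constant, which contradicts $\bar U<\infty$. \hfill$\blacksquare$

\section{Stabilization up to the Effective Capacity}\label{sec:suf}

Throughout this section we assume (\ref{eq:main}) and use no feedback. Since $a$ is affine between integers and $\C_E(p/\kappa)$ is concave, there is $\delta>0$ with
\begin{equation}\label{eq:gap}
a(\kappa)+\delta\le\C_E(p/\kappa)\quad\text{for all real }\kappa\in[1,d].
\end{equation}

Time is divided into frames. A \emph{frame} consists of $N$ rounds followed by $d$ steps in which the controller corrects the state. A \emph{round} consists of a return slot of $4d$ steps followed by $m$ data blocks. The sensor is silent outside the data blocks. With $m'=m+4d$, the frame length is $n=Nm'+d$. We fix $m$ first and then take $N$ large. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and denote deterministic bounds that are the same for all frames. The \emph{past} $\mathcal{F}$ of a frame consists of all random variables used before it, together with the plant state and the mode at its start.

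\subsection{Return Signaling through the Plant}

The controller can talk to the sensor by moving the plant. This idea was used by Sahai and Mitter \cite{SM} for bounded disturbances. Here the disturbances are unbounded, so the signal may be misread, and the rest of the scheme must tolerate this.

\begin{lem}\label{lem:slot}
Let $G>0$, and let the controller hold an integer $\mu$ at time $\tau$. There is a procedure of $4d$ steps with the following properties. The sensor obtains $\bar x=x_\tau+\nu$. It recovers $\mu$ unless $\|\nu'\|\ge G/2$. The controls have norm at most a constant times $G|\mu|$ and have no net effect on $x_{\tau+4d}$. Here $\nu$ and $\nu'$ are fixed linear functions of the $v_t$ and $w_t$ in the slot, and do not depend on $G$ or $\mu$.
\end{lem}

\emph{Proof}: In the first $d$ steps the control is zero, and observability lets the sensor compute $\bar x$ linearly from its measurements. In the next $d$ steps, by controllability, the controller adds $G\mu e_1$ to $x_{\tau+2d}$, where $e_1$ is the first unit vector. In the third group of $d$ steps the control is zero, and the sensor computes an estimate $\bar x'$ of $x_{\tau+2d}$ as before. Then $\bar x'-A^{2d}\bar x=G\mu e_1+\nu'$, and the sensor finds $\mu$ by rounding. In the last $d$ steps the controller adds $-G\mu A^{2d}e_1$ to $x_{\tau+4d}$. \hfill$\blacksquare$

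Let $F$ be the event that $\|\nu'\|\ge G/2$ in some slot of the frame. It is independent of $\mathcal{F}$ and $\xi$. By Markov's inequality, we can choose $G$, depending on $N$, so that
\begin{equation}\label{eq:F}
\Pr(F)\le e^{-N^2}.
\end{equation}
In each slot the controller sends an instruction for the coming data blocks. The sensor replaces an invalid instruction by a fixed valid one.

\subsection{Choice of the Input Covariance}

We first make the service bounded. In the MIMO cases, fix a unit vector $\mathbf{f}$ such that the event $\{\hh_t\ne\mathbf{0},\ \hh_t\mathbf{f}=\mathbf{0}\}$ has probability zero in every mode. Almost every unit vector has this property, by Fubini's theorem. For an integer $\omega$, call a block \emph{good} if $\|\hh_t\|\le\omega$ and $\|\hh_t\mathbf{f}\|\ge1/\omega$. In case (D), call it good if $1\le b_t\le\omega$. The probability that a block has a nonzero state and is not good tends to zero as $\omega\to\infty$.

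The controller selects a rule for each round. Let $S_i$ be the sum of $R_t$, under that rule, over the good data blocks of round $i$. Then $0\le S_i\le S_{\max}$ for a constant $S_{\max}$ that depends on $m$ and $\omega$. Define the scaled backlogs
\begin{equation}
Q_k(i)=\frac pk\sum_{j=1}^i\big(m'a(k)-S_j\big),\qquad k=1,\ldots,d.
\end{equation}
The next lemma controls all of them at once, using exponential weights as in \cite{FS}. The weighted average of the backlogs corresponds to a fractional dimension $\kappa$, which is why we need (\ref{eq:gap}) for real $\kappa$.

\begin{lem}\label{lem:policy}
There are $m$, $\omega$, and a finite set of rules with the following property. The controller can select the rule of each round from this set, as a function of the earlier $S_j$ in the frame, so that
\begin{equation}\label{eq:policy}
\E\big\{e^{\max_kQ_k(N)}\mid\mathcal{F}\big\}\le e^{-N+O(1)}.
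\end{equation}
\end{lem}

\emph{Proof}: For $\kappa\in[1,d]$, use the rule of Lemma \ref{lem:ec} with $\theta=p/\kappa$. By (\ref{eq:rule}) and (\ref{eq:gap}),
\begin{equation}
\E_z\big\{e^{(p/\kappa)(m'a(\kappa)-R_0-\cdots-R_{m-1})}\big\}\le\Omega\,e^{4dp\,a(d)-mp\delta/d}.
\end{equation}
Fix $m$ so that the right-hand side is at most $e^{-4}$. Discarding the blocks that are not good raises the left-hand side by at most $e^{pm'a(d)}$ times the probability that one of the $m$ blocks has a nonzero state and is not good. Fix $\omega$ so that the result is at most $e^{-3}$ for all $\kappa$ and $z$.

The function $(p/\kappa)(m'a(\kappa)-S)$ is uniformly continuous on $[1,d]\times[0,S_{\max}]$. Hence the rules belonging to a sufficiently fine grid of values of $\kappa$ form a finite set with this property: for every $\kappa\in[1,d]$, one of them gives
\begin{equation}\label{eq:round}
\E\big\{e^{(p/\kappa)(m'a(\kappa)-S_i)}\big\}\le e^{-2},
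\end{equation}
whatever the mode at the first data block.

The increments $Q_k(i)-Q_k(i-1)$ are bounded in absolute value by a constant $c_1>0$. Let $\beta=2/c_1^2$ and $\psi_i=\beta^{-1}\ln\sum_ke^{\beta Q_k(i)}$. Before round $i$, the controller computes
\begin{equation}
\alpha_k=\frac{e^{\beta Q_k(i-1)}}{\sum_le^{\beta Q_l(i-1)}},\qquad\frac1\kappa=\sum_k\frac{\alpha_k}{k},
\end{equation}
and selects a rule that satisfies (\ref{eq:round}) for this $\kappa$. We have
\begin{align}
\psi_i-\psi_{i-1}&=\beta^{-1}\ln\sum_k\alpha_ke^{\beta(Q_k(i)-Q_k(i-1))}\nonumber\\
&\le\sum_k\alpha_k\frac pk\big(m'a(k)-S_i\big)+\frac{\beta c_1^2}{2}\label{eq:hoef}\\
&\le\frac p\kappa\big(m'a(\kappa)-S_i\big)+1.\label{eq:jens}
\end{align}
Here (\ref{eq:hoef}) is Hoeffding's lemma. Inequality (\ref{eq:jens}) follows from the concavity of $a$, because the weights $\kappa\alpha_k/k$ form a probability distribution with mean $\kappa$. By (\ref{eq:round}), the conditional mean of $e^{\psi_i-\psi_{i-1}}$ given $\mathcal{F}$ and the earlier rounds is at most $e^{-1}$. Since $\psi_0=\beta^{-1}\ln d$ and $\psi_N\ge\max_kQ_k(N)$, we obtain (\ref{eq:policy}). \hfill$\blacksquare$

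\subsection{Conversion of Service into Bits}

Suppose that after the first slot of the frame the sensor holds an infinite binary string, computed from $\bar x$ and the first instruction. The total service $S=S_1+\cdots+S_N$ is not known in advance, and the aim is to deliver a prefix of about $S$ nats. In the MIMO cases we use a rateless Gaussian code, and then correct its rare errors with pulses of high amplitude. The correction step is borrowed from Gallager and Nakibo\u{g}lu \cite{GN}.

\begin{lem}\label{lem:pipe}
For all large $N$ there is a protocol with a finite instruction set, satisfying (\ref{eq:power}), in which the controller outputs $J$ bits. The number $J$ depends only on the modes and link states in the frame, and
\begin{equation}\label{eq:J}
S-\frac{N}{2p}\le J\ln2\le O(N).
\end{equation}
Let $\mathcal{E}$ be the event that $F$ occurs or that these bits differ from the first $J$ bits of the string. Then $\Pr(\mathcal{E}\mid\mathcal{F},\xi)\le e^{-c_2N^2}$ for a constant $c_2>0$.
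\end{lem}

\emph{Proof}: Fix $\epsilon\in(0,1/3)$ with $\epsilon(4S_{\max}+2)\le1/(2p)$. Cut the string into packets of $\ell=\lceil\epsilon N\rceil$ bits. The packets are sent in order, and each round is devoted to one packet, which is named in the instruction. We let $J$ be $\ell$ times the number of packets completed in the frame. The quantities $S_i$ are those of Lemma \ref{lem:policy}, whatever is actually transmitted.

We analyze the ideal run, in which all instructions arrive correctly. It agrees with the actual run outside $F$. We condition on $\mathcal{F}$, $\xi$, and the plant disturbances, so that the string is fixed.

\emph{Digital link.} While at least $m\omega$ bits of the packet are missing, the instruction lists $m\omega$ missing positions, and the sensor sends $\omega$ of these bits in each block. At least $S_i/\ln2$ new bits arrive in round $i$. Once fewer than $m\omega$ bits are missing, they are requested one at a time. The requested bit is sent first in every block, until a round contains a good block. A round without a good block has $S_i=0$. Thus the rounds spent on one packet have total service at most $\ell\ln2+m\omega S_{\max}$. There are no errors, and $J\le Nm\omega$.

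\emph{MIMO links, first stage.} For each channel use and each packet value $w\in\{0,\ldots,2^\ell-1\}$, the seed supplies an independent vector $\mathbf{g}(w)\sim\mathcal{CN}(\mathbf{0},\I)$. The sensor sends $\sqrt{1-\epsilon}\,\K_t^{1/2}\mathbf{g}(w)$. In (M2), $\K_t$ is given by the rule named in the instruction. In (M1), it is the water-filling covariance for $\hh_t$. The stage ends with the first round at which its accumulated service reaches $\frac{1+\epsilon}{1-\epsilon}\ell\ln2$.

The controller uses only the good blocks of the stage. Over these blocks, the information density of the transmitted codeword is
\begin{equation}
\sum_tT\ln\det\mathbf{V}_t+\sum\mathbf{r}^\dagger\mathbf{V}_t^{-1}\mathbf{r}-\sum\|\mathbf{n}\|^2,\qquad\mathbf{V}_t=\I+(1-\epsilon)\hh_t\K_t\hh_t^\dagger,
\end{equation}
where the last two sums run over channel uses. By concavity, $T\ln\det\mathbf{V}_t\ge(1-\epsilon)R_t$, so the first sum is at least $(1+\epsilon)\ell\ln2$. Each of the other two sums is distributed as a sum of the same number, at most $n_RTmN$, of independent unit exponential variables. By the Chernoff bound, the probability that either one deviates from its mean by at least $\frac\epsilon4\ell\ln2$ is exponentially small in $N$.

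Let $\hat w$ be the unique value whose information density exceeds $(1+\frac\epsilon2)\ell\ln2$, or zero if there is no unique such value. For a wrong codeword, the exponential of the information density has mean one. By Markov's inequality and the union bound, some wrong value passes the test with probability at most $2^{-\epsilon\ell/2}$. Hence, uniformly in the conditioning,
\begin{equation}\label{eq:stage1}
\Pr(\hat w\ne w)\le3e^{-c_3N}\quad\text{for some }c_3>0.
\end{equation}

\emph{MIMO links, second stage.} Fix an integer $L$ with $\epsilon(\ln4)/L<c_3/2$. The instruction now contains $\hat w$ and a digit position. The sensor writes $(w-\hat w)\bmod2^\ell$ with $L$ digits in base $2^{\lceil\ell/L\rceil}$. If the requested digit is $j$, it sends $Nj\mathbf{f}$ throughout the data blocks. Each digit is requested until a round contains a good block. The controller then projects one output of that block on $\hh_t\mathbf{f}$ and rounds. Adjacent signal points are at least $N/\omega$ apart, so the digit is wrong with probability at most $e^{-N^2/(4\omega^2)}$. Correct digits reveal $w$, whether or not $\hat w=w$. A frame contains at most $N$ digits, and together with (\ref{eq:F}) this proves the bound on $\mathcal{E}$.

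\emph{Power.} Consider any channel use of the actual run. Its codebook vectors are independent of the received instruction and of the string, so codeword symbols contribute at most $(1-\epsilon)P$ to $\E\{\|\mathbf{s}\|^2\mid\xi\}$. A nonzero digit is sent only if $F$ occurs or if $\hat w\ne w$ for the current packet of the ideal run. By (\ref{eq:F}) and (\ref{eq:stage1}), digits contribute at most $N^24^{\lceil\ell/L\rceil}(3e^{-c_3N}+e^{-N^2})$. This tends to zero by the choice of $L$, so (\ref{eq:power}) holds for large $N$.

\emph{Number of bits.} In the MIMO cases, the rounds spent on one packet have total service at most $(1+3\epsilon)\ell\ln2+(L+1)S_{\max}$, and $J\ln2\le S\le NS_{\max}$. In all cases the schedule depends only on the modes and link states. For large $N$, every packet, including an unfinished last one, uses service at most $(1+4\epsilon)\ell\ln2$. Therefore
\begin{equation}
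J\ln2\ge\frac{S}{1+4\epsilon}-\ell\ge S-4\epsilon NS_{\max}-2\epsilon N\ge S-\frac N{2p},
\end{equation}
which completes the proof. \hfill$\blacksquare$

\subsection{An Embedded Quantizer}

We do not assign a share of the link to each mode of the plant. Instead, the bits of a whole frame are ordered so that every prefix follows the classical reverse water-filling allocation. Let $\sigma_1\ge\cdots\ge\sigma_d$ be the singular values of $A^n$, and define
\begin{equation}
D(j)=2\sqrt d\max_{1\le k\le d}\big(2^{-j}\sigma_1\cdots\sigma_k\big)^{1/k}.
\end{equation}
Note that $1\le\|A^n\|\le D(0)\le e^{O(N)}$ and $2^{-j}D(0)\le D(j)\le D(0)$.

\begin{lem}\label{lem:quant}
Each $x$ with $\|x\|\le1$ can be assigned an infinite binary string whose first $j$ bits, for every $j\ge0$, determine a point within distance $D(j)$ of $A^nx$. Every finite string determines a point of norm at most $D(0)$.
\end{lem}

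\emph{Proof}: In the basis of left singular vectors, $A^nx$ lies in the centered box with half-widths $\sigma_1,\ldots,\sigma_d$. Repeatedly halve a longest side, breaking ties by index, and record which half contains the point. The reconstruction is the center of the current box, and its norm is at most $\sqrt d\,\sigma_1$.

Let $\rho$ be the largest half-width after $j$ steps. A side that has been halved was a longest side just before its last halving, so its half-width is now at least $\rho/2$. Consider the sides that have been halved together with one longest side, and let $k$ be their number. Multiplying their half-widths gives $(\rho/2)^k\le2^{-j}\sigma_1\cdots\sigma_k$. The error is at most $\sqrt d\,\rho\le D(j)$. \hfill$\blacksquare$

The product $\sigma_1\cdots\sigma_k$ is the norm of the $n$th power of the $k$th exterior power of $A$, whose spectral radius is $|\lambda_1\cdots\lambda_k|$. Gelfand's formula gives
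\begin{equation}\label{eq:gelfand}
\sigma_1\cdots\sigma_k\le e^{Nm'a(k)+o(N)}.
\end{equation}
Thus Jordan blocks and complex eigenvalues need no separate treatment.

\subsection{Stability of the Closed Loop}

\begin{theo}\label{th:suf}
If (\ref{eq:main}) holds, then the plant is $p$-stabilizable without feedback over each of the links (D), (M1), and (M2).
\end{theo}

\emph{Proof}: The controller keeps a scale $\Delta\in\{1,2,4,\ldots\}$, initially $1$. It includes $\log_2\Delta$ in the first instruction of every frame. The sensor carries no memory from one frame to the next, so an error cannot leave the two ends permanently out of step. Following Nair and Evans \cite{NE}, we measure the state and the scale jointly, using
\begin{equation}
\Phi(x,\Delta)=\max\{\Delta^p,\ \|x\|^q\Delta^{p-q}\}\ \ge\ \max\{\Delta,\|x\|\}^p.
\end{equation}
This function is homogeneous of degree $p$ in $(x,\Delta)$ and nondecreasing in $\|x\|$.

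\emph{Encoding.} Let $M$ be the least nonnegative integer with $D(0)^p2^{-M(q-p)}\le1/N$, so that $M=O(N)$. Let $x$ be the state at the start of the frame, and let $\bar x=x+\nu$ be the estimate from the first slot. The string begins with a header of $J_0=\lceil\log_2(M+2)\rceil$ bits. The header gives the least $i\in\{0,\ldots,M\}$ with $\|\bar x\|\le2^i\Delta$, and it is followed by the string of Lemma \ref{lem:quant} for $\bar x/(2^i\Delta)$. If there is no such $i$, the header declares an overflow and is followed by zeros.

\emph{Decoding.} From its $J$ bits, the controller forms a vector $\hat x$ and a number $\Delta'$.
\begin{enumerate}
\item If $J<J_0$, then $\hat x=0$ and $\Delta'=D(0)\Delta$.
\item If the header reads $i\le M$, then $\hat x$ is $2^i\Delta$ times the point determined by the remaining bits, and $\Delta'=2^iD(J-J_0)\Delta$.
\item Otherwise, $\hat x=0$ and $\Delta'=2^MD(0)\Delta$.
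\end{enumerate}
In the last $d$ steps it applies controls that subtract $\hat x$ from the final state. The return slots have no net effect, so the next frame starts from
\begin{equation}
x^+=x'+\nu'',\qquad x'=A^n\bar x-\hat x,
\end{equation}
where $\nu''$ is a fixed linear function of the disturbances in the frame. The next scale $\Delta^+$ is the least element of $\{1,2,4,\ldots\}$ that is at least $\Delta'$.

\emph{One frame.} Suppose first that $\mathcal{E}$ does not occur. In case 1), homogeneity gives $\Phi(x',\Delta')\le D(0)^p\Phi(\bar x,\Delta)$. In case 2), we have $\|x'\|\le\Delta'$ and $2^i\Delta\le2\max\{\Delta,\|\bar x\|\}$, so $\Phi(x',\Delta')\le2^pD(J-J_0)^p\Phi(\bar x,\Delta)$. In case 3), we have $\|\bar x\|>2^M\Delta$, so
\begin{equation}
\Phi(x',\Delta')\le D(0)^p\Phi(\bar x,2^M\Delta)=D(0)^p2^{-M(q-p)}\Phi(\bar x,\Delta)\le\frac1N\Phi(\bar x,\Delta).
\end{equation}
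Next, whether or not $\mathcal{E}$ occurs, the bounds $J=O(N)$ and $M=O(N)$ give $e^{-O(N)}\Delta\le\Delta'\le e^{O(N)}\Delta$ and $\|x'\|\le e^{O(N)}\max\{\Delta,\|\bar x\|\}$. Hence $\Phi(x',\Delta')\le e^{c_4N}\Phi(\bar x,\Delta)$ for a constant $c_4$. Altogether, $\Phi(x',\Delta')\le\Gamma\,\Phi(\bar x,\Delta)$, where
\begin{equation}
\Gamma=2^pD\big((J-J_0)^+\big)^p+\frac1N+e^{c_4N}1_{\mathcal{E}}.
\end{equation}
By (\ref{eq:J}), (\ref{eq:gelfand}), and $J_0=o(N)$,
\begin{equation}
D\big((J-J_0)^+\big)^p\le\exp\Big(\max_kQ_k(N)+\frac N2+o(N)\Big).
\end{equation}
Lemmas \ref{lem:policy} and \ref{lem:pipe} now give
\begin{equation}
\E\{\Gamma\mid\mathcal{F}\}\le e^{-N/2+o(N)}+\frac1N+e^{c_4N-c_2N^2}.
\end{equation}
Fix $N$ so large that the right-hand side is at most $\frac12 4^{-q}$.

\emph{Disturbances.} Since $\Delta\ge1$ and $\max\{1,\Delta'\}\le\Delta^+\le2\max\{1,\Delta'\}$, we have
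\begin{equation}
\Phi(\bar x,\Delta)\le2^q\big(\Phi(x,\Delta)+\|\nu\|^q\big),\qquad
\Phi(x^+,\Delta^+)\le2^q\big(\Phi(x',\Delta')+1+\|\nu''\|^q\big).
\end{equation}
With $N$ fixed, $\Gamma$ is bounded, and $\nu$ and $\nu''$ have $q$th moments that are bounded uniformly over frames. Moreover, $\Phi(x,\Delta)$ is determined by $\mathcal{F}$. It follows that
\begin{equation}
\E\{\Phi(x^+,\Delta^+)\}\le\tfrac12\E\{\Phi(x,\Delta)\}+c_5
\end{equation}
for a constant $c_5$. As $\E\{\Phi(x_0,1)\}$ is finite, both $\E\{\|x\|^p\}$ and $\E\{\Delta^p\}$ are bounded over the starts of the frames.

Within a frame, the instructions can be numbered by integers that are at most a constant times $1+\log_2\Delta$, and $\|\hat x\|$ is at most a constant times $\Delta$. All controls are therefore at most a constant times $\Delta$. Since the frame length is fixed, $\sup_t\E\{\|x_t\|^p\}<\infty$. \hfill$\blacksquare$

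Theorems \ref{th:nec} and \ref{th:suf} together give the main result.

\begin{cor}\label{cor:main}
If the $v_t$ have densities whose differential entropies are bounded below, then the plant is $p$-stabilizable if and only if $a(k)<\C_E(p/k)$ for $k=1,\ldots,d$. The condition is the same with and without feedback.
\end{cor}

The same condition governs convergence in the absence of disturbances.

\begin{cor}\label{cor:free}
Let $v_t=0$ and $w_t=0$, and let $x_0$ have a density with finite differential entropy. Then $\E\{\|x_t\|^p\}\to0$ can be achieved if and only if (\ref{eq:main}) holds.
\end{cor}

\emph{Proof}: If (\ref{eq:main}) holds for $A$, it holds for $\eta A$ with some $\eta>1$. The sequence $\eta^tx_t$ is the state of the plant $(\eta A,B,C)$ with input $\eta^{t+1}u_t$ and output $\eta^ty_t$. Theorem \ref{th:suf} keeps its $p$th moment bounded, so that of $x_t$ decays exponentially.

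Conversely, repeat the proof of Theorem \ref{th:nec} with $c_0=0$ and $W_0=e^{2h(\Pi x_0)/k}>0$. If the condition fails at a corner, then (\ref{eq:drift}) without its last term shows that $\E\{\phi(Z_t)U_t\}$ is nondecreasing. Hence $\E\{\|x_t\|^p\}$ stays bounded away from zero. \hfill$\blacksquare$

\begin{rem}
The proofs also apply to real-valued Gaussian links, with $T/2$ in place of $T$ in the service. For one real scalar use per step, i.i.d.\ gain $H$, and $p=2$, condition (\ref{eq:main}) reads $e^{2a(k)/k}\,\E\{(1+PH^2)^{-1/k}\}<1$. Corollary \ref{cor:free} thus extends the two-dimensional result of \cite{XMXX} to every dimension, under the power constraint (\ref{eq:power}).
\end{rem}

\begin{rem}
Theorem \ref{th:suf} locates the threshold of stability and says nothing about the optimal control cost. The moment bound in its proof is very large, mainly because of the amplitude $G$.
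\end{rem}

\section{Stabilization in the High-SNR Regime}\label{sec:snr}

By Corollary \ref{cor:main}, every asymptotic result on the effective capacity is also a result on stabilization. For example, at low power the first-order term of $\C_E(\theta)$ does not depend on $\theta$ \cite[Theorems 1 and 2]{Gursoy}. To first order, only the condition with $k=d$ then matters. At high SNR the conditions separate.

\begin{cor}
Consider link (M2) with i.i.d.\ blocks and i.i.d.\ $\mathcal{CN}(0,1)$ entries. Take a family of plants as in Corollary \ref{cor:main} with $|\lambda_i|=P^{\alpha_i}$, where $\alpha_1\ge\cdots\ge\alpha_d>0$ are fixed. The plant is $p$-stabilizable for all large $P$ if
\begin{equation}\label{eq:snr}
\alpha_1+\cdots+\alpha_k<\min_{j=0,\ldots,\min(n_T,n_R)}\Big\{jT+\frac kp(n_T-j)(n_R-j)\Big\},\qquad k=1,\ldots,d.
\end{equation}
If one of these inequalities is strictly reversed, then for all large $P$ the plant is not $p$-stabilizable.
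\end{cor}

\emph{Proof}: The function $\E\{e^{-\theta R(\K,\hh)}\}$ is convex, nonincreasing, and unitarily invariant in $\K$. Hence $\K=(P/n_T)\I$ is optimal. Let $Y=\ln\det(\I+\frac P{n_T}\hh\hh^\dagger)/\ln P$. Zheng and Tse \cite{ZT} proved that $\Pr(Y\le r)=P^{-d_{\rm out}(r)+o(1)}$ as $P\to\infty$ for $0<r<\min(n_T,n_R)$. Here $d_{\rm out}$ is the piecewise linear function through the points $(j,(n_T-j)(n_R-j))$.

We have $\E\{P^{-\theta TY}\}\ge P^{-\theta Tr}\Pr(Y\le r)$ for every $r$. Splitting the range of $Y$ along a fine finite grid gives an upper bound with the matching exponent. Thus
\begin{equation}
\lim_{P\to\infty}\frac{\C_E(\theta)}{\ln P}=\min_{0\le r\le\min(n_T,n_R)}\Big\{Tr+\frac{d_{\rm out}(r)}\theta\Big\}.
\end{equation}
The minimum is attained at an integer. Set $\theta=p/k$ and apply Corollary \ref{cor:main}. \hfill$\blacksquare$

\begin{rem}
The right-hand side of (\ref{eq:snr}) equals the full multiplexing gain $T\min(n_T,n_R)$ exactly when $pT/k\le|n_T-n_R|+1$. This is the threshold on the queueing exponent that appears in \cite[Theorem 5]{Gursoy}. Large groups of modes are therefore limited by multiplexing, while the few fastest modes can be limited by diversity.
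\end{rem}

\section{Numerical Results}\label{sec:num}

Let $p=2$, and consider a link that carries a packet of $3$ bits per step and erases it independently with probability $1/4$. For a plant with three unstable modes, Corollary \ref{cor:main} gives the exact region
\begin{equation}
|\lambda_1|<\frac{16}{\sqrt{67}}\approx1.955,\qquad|\lambda_1\lambda_2|<\frac{32}{11}\approx2.909,\qquad|\lambda_1\lambda_2\lambda_3|<\frac{64}{7\sqrt7}\approx3.456.
\end{equation}
The mean rate alone would allow a product as large as $2^{9/4}\approx4.757$.

The eigenvalues $(1.9,1.6,1.1)$ satisfy the first and third inequalities but violate the second. So it is not enough to check the fastest mode and the total growth rate.

The eigenvalues $(1.95,1.49,1.18)$ satisfy all three inequalities, and this plant can be stabilized. Suppose instead that mode $i$ is given a fixed share of $\rho_i$ bits in each packet. The scalar condition $\lambda_i^2(\frac14+\frac34 4^{-\rho_i})<1$ then requires $\rho_1>2.92$, $\rho_2>0.95$, and $\rho_3>0.33$. A fixed split thus needs more than $4.2$ bits per packet, whereas $3$ bits suffice.

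\section{Conclusion}\label{sec:con}

We have determined when a vector linear plant can be stabilized in the $p$th moment over a random-rate digital link or a MIMO fading link. For each $k$, the growth rate of the $k$ fastest modes must lie below the effective capacity at exponent $p/k$. One embedded quantizer meets all these requirements together. When the current fading is unknown at the transmitter, the concavity of $\kappa\mapsto\C_E(p/\kappa)$ allows an adaptive covariance to achieve the separately optimized thresholds. Feedback from the receiver does not enlarge the region. The optimal control cost inside the region, and links with long-range dependence, are not addressed by these results.

\end{document}
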